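# Minimax Online Regression over Convex Programs: Norm Constraints Are Easy, Linear Inequalities Are Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besov balls can be learned online at the minimax rate in polynomial time. We ask whether this extends to every convex class with an explicit description, and show that it does not. Assuming sufficiently secure pseudorandom generators, we construct, for every $\alpha>1$, classes defined by explicit linear programs that have metric entropy at most $\varepsilon^{-\alpha}$ and on which every efficient forecaster has regret $T^{1-\delta}$, with $\delta$ arbitrarily small. Their minimax regret is close to $T^{1/3}$ when $\alpha$ is close to $1$, and least squares over them is a convex quadratic program. The lower bound holds even for improper forecasters designed for the class. In the opposite direction, we give a polynomial-time forecaster for every class defined by a constraint $\|Aw\|_p\le1$. On each input sequence, its regret is within logarithmic factors of the best guarantee available to a forecaster that knows the inputs in advance. This applies in particular to all Besov balls with $s>d/p$.

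## 1 Introduction

In each round $t=1,\dots,T$ of online regression, a forecaster sees an input $x_t\in\mathcal X$, predicts $\hat y_t$, and then sees a label $y_t\in[-1,1]$. The data are arbitrary. The regret against a class $\mathcal F$ is

$$R_T(\mathcal F)=\sum_{t=1}^T(\hat y_t-y_t)^2-\inf_{f\in\mathcal F}\sum_{t=1}^T(f(x_t)-y_t)^2.\tag{1}$$

When computation is free, the minimax rates for (1) are governed by the entropy of $\mathcal F$ [25, 12]. Liautaud, Gaillard and Wintenberger [22] attain these rates in polynomial time over Besov balls, using wavelets. It is natural to hope that wavelets are only a convenience, and that any class on which least squares is an explicit convex program can be treated as efficiently.

Our main result, Theorem 1, shows that this fails already for linear programs, under a cryptographic assumption. The gap is as large as possible on the algorithmic side: an efficient forecaster does essentially no better than always predicting zero, even on noiseless data. Theorem 2 shows that the hope is justified for $\ell_p$ constraints, with no basis or multiscale structure. Thus polytopes described by two-sided inequalities $|\langle a_i,w\rangle|\le1$ are always tractable, while polytopes described by one-sided inequalities $\langle a_i,w\rangle\le b_i$ need not be.

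**Computational lower bounds.** Blum [5] separated efficient PAC learning from efficient online learning; see also Bun [7]. His class is nonconvex and lives on an exponentially large domain. Hazan and Koren [17] showed that a black-box optimization oracle does not yield fast online learning. Their running-time bound, like that of Haghtalab et al. [16], is smaller than the size of the domain, so it does not constrain a forecaster that can read a description of the class. The recent bounds for convex sets in [28, 31] limit the number of oracle calls per round. Other recent hardness results concern switching comparators [2] or nonconvex losses [24].

Closest to our question, Gatmiry, Schneider and Jegelka [13] compute near-optimal regularizers for convex bodies in exponential time. They prove that *verifying* a regularizer is hard, which leaves open whether optimal regret can be *attained* efficiently. Theorem 1 answers this in the negative.

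**Adaptivity to the inputs.** Foster, Rakhlin and Sridharan [11] bound regret by the Rademacher complexity of the observed inputs, efficiently for $\ell_p$ balls. Such bounds miss the fast rates of the square loss, for which the relevant quantity is the offset Rademacher complexity [25, 21]. Input-dependent fast rates are classical for $p=2$ [30, 4], and worst-case rates for $p=1$ are given in [14]. Theorem 2 attains the offset complexity of the observed inputs for all $p$.

**Table 1.** Square-loss regret, up to logarithmic factors.

| Paper | Class | Regret | Running time |
|---|---|---|---|
| [25, 12] | entropy $\varepsilon^{-\alpha}$, $\alpha<2$ | $T^{\alpha/(2+\alpha)}$ | no polynomial bound |
| [22] | Besov balls, $s>d/p$ | minimax for the worst inputs | polynomial |
| [11] | $\ell_p$ balls | Rademacher complexity of the inputs | polynomial |
| **Corollary 1** | explicit polytopes of entropy $\varepsilon^{-\alpha}$, any $\alpha>1$ | at least $T^{1-\delta}$ | any polynomial |
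| **Theorem 2** | any constraint $\lVert Aw\rVert_p\le1$ | minimax for the observed inputs | polynomial |

**Context and notation.** The horizon $T$ is known. Clipping never increases the loss, so predictions lie in $[-1,1]$. We write $\mathcal N(\mathcal F,\varepsilon)$ for the sup-norm covering number. For finite $\mathcal X$, the unit balls of $\ell_1(\mathcal X)$ and $\ell_\infty(\mathcal X)$ are $B_1$ and $B_\infty$, and $\mathbf 1_x$ is the indicator of $x$. The conjugate exponent of $p$ is $p'$.

## 2 Background and representation of the classes

**Entropy and minimax regret.** Suppose that $\mathcal F$ takes values in $[-1,1]$ and $\log\mathcal N(\mathcal F,\varepsilon)\le A\varepsilon^{-\alpha}$, with $A\ge1$ and $\alpha<2$. The chaining forecaster of Gaillard and Gerchinovitz [12] then guarantees

$$R_T(\mathcal F)=O_\alpha\big(A\,T^{\alpha/(2+\alpha)}\big).\tag{2}$$

**Polyhedral classes.** A *polyhedral class of size $m$* is a set

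$$\mathcal F=\{\Phi w:\ Aw\le b\}\subset[-1,1]^{\mathcal X},$$

where $\mathcal X$ is finite and the rational data $(\Phi,A,b)$ take $m$ bits to write down. In particular $|\mathcal X|\le m$. Discretized shape constraints, such as monotonicity and convexity, have this form.

**Norm constraints.** An *$\ell_p$-class in dimension $m$* is a set

$$\mathcal F=\{x\mapsto\langle z,\phi(x)\rangle:\ z\in E,\ \|z\|_p\le1\},$$

where $1\le p\le\infty$, $E\subset\mathbb R^m$ is a subspace, and $\phi:\mathcal X\to\mathbb R^m$ is arbitrary. Taking $E$ to be the range of $A$ gives every bounded class of the form $\{\Phi w:\|Aw\|_p\le1\}$. Examples are Sobolev and total variation balls on a given graph, and bounded Lipschitz functions on a given finite metric space.

**Computational model.** A *forecaster of size $S$* computes each prediction from the past data, the current input and random bits, by a Boolean circuit with at most $S$ gates. The circuits may depend on the class in any way. An algorithm with polynomial running time is a forecaster of polynomial size.

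**Assumption 1 (Pseudorandom generator).** There are polynomial-size circuits $G:\{0,1\}^\kappa\to\{0,1\}^\kappa\times\{\pm1\}$ with the following property for all large $\kappa$. No circuit of size $\Sigma_\kappa$ distinguishes the output of $G$ on a uniform seed from a uniform pair with advantage above $1/\Sigma_\kappa$. Here $\Sigma_\kappa=2^{\kappa^\gamma}$ for some $\gamma>2/3$.

In the *strong form* of the assumption, $\Sigma_\kappa=2^{c\kappa}$ for some $c>0$, and the circuit for $G$ can be evaluated with $O(\kappa)$ bits of memory.

Both forms follow from the existence of exponentially secure local generators, an assumption studied for instance by Applebaum [1].

## 3 An explicit class that no efficient forecaster can learn

As in Blum's construction [5], the data come from a chain of keys that is easy to compute backward in time and unpredictable forward. The functions that fit such chains form a small class. However, their convex hull has no known short description, and a generic relaxation of it need not have small entropy. The task is to write a short linear program that contains all these functions and little else.

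### 3.1 Construction

**Parameters.** Fix $\alpha>1$ and $\delta\in(0,1)$. Let $b$ be a large power of two, and set

$$J=\lceil3/\delta\rceil,\quad\beta=\lceil1/(\alpha-1)\rceil,\quad r=J(\beta+2),\quad T=b^J,\quad\varepsilon_0=T^{-\beta},\quad M=T/\varepsilon_0.$$

Two further integers $k\ge2$ and $n\ge\max(k,r)$ are fixed in the proof. Both are at most polylogarithmic in $T$. Let $\mathbb F$ be the field with $M^kT^5$ elements, and let $\mathbb K=\{\xi_1,\dots,\xi_T\}$ be its subfield with $T$ elements. A *key* is an element $\omega=(\omega^0,\dots,\omega^{k-1})$ of $(\mathbb F^n)^k$. It has $\kappa=kn\log_2|\mathbb F|$ bits.

For $0\le j<J$, split $\{1,\dots,T\}$ into consecutive *blocks of level $j$*, each of length $b^j$. Let $t^{(j)}$ be the first element of the level-$j$ block that contains $t$. Every interval is a disjoint union of at most $2bJ$ blocks.

**Shares and tags.** A key is too long to be part of an input, so inputs carry two short functions of it. The first is a Shamir share [27],

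$$\mathrm{sh}_t(\omega)=\sum_{i<k}\xi_t^{\,i}\,\omega^i\in\mathbb F^n.$$

Any $k$ shares at distinct times are the shares of exactly one key.

The second is a symbol of a Parvaresh–Vardy code. Put $n_0=\kappa/\log_2T$, and view $\omega$ as a polynomial of degree less than $n_0$ over $\mathbb K$. Fix an irreducible polynomial $\Pi$ of degree $n_0$, and define

$$\mathrm{tag}_t(\omega)=\big((\omega^{b^i}\bmod\Pi)(\xi_t)\big)_{0\le i<r}\in\mathbb K^r,\qquad \Gamma(\omega)=\{(t,\mathrm{tag}_t(\omega)):1\le t\le T\},$$

where the exponent $b^i$ denotes a power of the polynomial. Guruswami, Umans and Vadhan [15, Theorem 3.3] prove that any set $\Omega$ of at most $b^r$ keys satisfies

$$\Big|\bigcup_{\omega\in\Omega}\Gamma(\omega)\Big|\ge|\Omega|\,(T-L),\qquad L=(n_0-1)(b-1)r.\tag{3}$$

**The data.** Starting from a key $\omega_{T+1}$, define, for $t=T,\dots,1$,

$$(\omega_t,y_t)=G(\omega_{t+1}),\qquad x_t=\Big(t,\ \big(\mathrm{sh}_t(\omega_{t^{(j)}}),\mathrm{tag}_t(\omega_{t^{(j)}})\big)_{j<J}\Big).\tag{4}$$

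The domain is $\mathcal X=\{1,\dots,T\}\times(\mathbb F^{n+r})^J$. We call the first coordinate of an input its *time*.

**A program for the data.** Consider a memory with $k$ rows, each a map $\{0,1\}^n\to\mathbb F$ whose values are called *words*. A vector of $\mathbb F^n$ is viewed as a row by padding it with zeros, so a key is a memory content.

Fix a straight-line program with phases $t=T,\dots,1$. Started on the content $\omega_{t+1}$, phase $t$ outputs $(x_t,y_t)$, erases its scratch space, and ends with the content $\omega_t$. There are two kinds of instructions, both with fixed addresses.

- A *gate* reads at most three words and overwrites one of them with a fixed function of the values read.
- The *output* instruction of phase $t$ reads $J(n+r)+1$ words. All but the last form an input of time $t$. The label is $+1$ if the last word is zero, and $-1$ otherwise.

Gates simulate Boolean gates, and a phase needs at most $T$ evaluations of $G$. Hence, for large $T$, the program performs at most $T^3$ reads.

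**Transcripts.** The linear program tracks only a fingerprint of the memory. The multilinear extension of a row $w$ is

$$\tilde w(\rho)=\sum_{a\in\{0,1\}^n}w(a)\chi_a(\rho),\qquad\chi_a(\rho)=\prod_{l=1}^n\big(a_l\rho_l+(1-a_l)(1-\rho_l)\big).$$

For $\rho\in\mathbb F^n$, the *fingerprint* of a memory content $(w^i)_{i<k}$ is $(\tilde w^i(\rho))_{i<k}$. A *$\rho$-transcript* is a run of the program in which the memory is replaced by a vector $\tau\in\mathbb F^k$, subject to the following rules.

1. The initial value of $\tau$ is arbitrary.
2. To read address $a$ of row $i$, the transcript supplies a univariate polynomial $P$ of degree at most $n$ with $P(1)=\tau^i$. The value read is $P(0)$.
3. When a gate replaces the value $v$ read at address $a$ of row $i$ by $v'$, it adds $(v'-v)\chi_a(\rho)$ to $\tau^i$.
4. Let $\tau_t$ be the value of $\tau$ at the end of phase $t$, and let $\sigma_{t,j}\in\mathbb F^n$ be the level-$j$ share output in that phase. For all $t$ and $j$,
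$$\tilde\sigma_{t,j}(\rho)=\sum_{i<k}\xi_t^{\,i}\,\tau^i_{t^{(j)}}.\tag{5}$$

**The class.** Consider a family $(\mathbb P_\rho)_{\rho\in\mathbb F^n}$, where $\mathbb P_\rho$ is a law on $\rho$-transcripts. Call it *consistent* if the polynomial $P$ of each read, at address $a$, satisfies

$$\text{law of }P(\cdot)\text{ under }\mathbb P_{a+\zeta(\rho-a)}\ =\ \text{law of }P(\zeta\,\cdot)\text{ under }\mathbb P_\rho\tag{6}$$

for all $\rho\in\mathbb F^n$ and $\zeta\in\mathbb F\setminus\{0\}$. With $\rho$ uniform and the transcript drawn from $\mathbb P_\rho$, define

$$\mathcal F_T=\Big\{\mathbb E\sum_{t=1}^Ty_t\mathbf 1_{x_t}:\ (\mathbb P_\rho)\text{ is consistent}\Big\},\tag{7}$$

where $(x_t,y_t)$ are the outputs of the transcript.

Fingerprinting a memory and reading it along lines are ideas from memory checking and streaming verification [6, 9]. Condition (6) is a no-signaling condition in the sense of [18].

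### 3.2 Regret analysis of the class

**Theorem 1 (Hardness of polyhedral classes).** *Let Assumption 1 hold, and let $\alpha>1$ and $\delta\in(0,1)$. One can choose $k$ and $n$ so that, for all large $T=b^J$, the set $\mathcal F_T$ is a polyhedral class of size $m=2^{\operatorname{polylog}T}$ with the following properties.*

1. *For all $\varepsilon>0$, $\ \log\mathcal N(\mathcal F_T,\varepsilon)\le T^\delta\varepsilon^{-\alpha}$.*
2. *For every forecaster of size $m^{\log T}$, there is a fixed sequence $(x_t,y_t)_{t\le T}$, fitted exactly by a function of $\mathcal F_T$, on which*
$$\mathbb E\,R_T(\mathcal F_T)\ge T-1.$$

*Under the strong form of Assumption 1, for every constant $C\ge1$, the same holds with $m=T^{O(1)}$ and forecasters of size $m^C$.*

The proof is in Appendix A. In the last statement, the exponent in $m=T^{O(1)}$ depends on $C$. The construction is deterministic once $G$ is given. The class hides no secret, and the only thing the forecaster does not know is the adversary's initial key.

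**Why the entropy is small.** Fix any polynomial number of inputs. Suppose that a transcript outputs $k$ of them within one block. By (5), it then holds the fingerprint of a key that these inputs determine. By (6), it must follow the true computation from that key, except with small probability, and this fixes all earlier labels. After the last such block, the transcript can meet only $O(bJk)$ of the fixed inputs. So every feasible point is close to a mixture of true prefixes. The tags ensure that such mixtures have short approximate descriptions.

**Corollary 1 (Entropy does not determine the efficient rate).** *Let $1<\alpha<2$ and $\delta\in(0,1)$. With the assumptions and sizes of Theorem 1, there are polyhedral classes such that:*

- *the entropy is at most $\varepsilon^{-\alpha}$, so the minimax regret is $O(T^{\alpha/(2+\alpha)})$;*
- *every forecaster of the stated size has expected regret at least $T^{1-\delta}$ on some sequence.*

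*Under the strong form of the assumption, these classes can be realized as convex subsets of the unit Lipschitz ball on $[0,1]^d$, with $d$ independent of $T$.*

The proof is in Appendix B.

**Online linear optimization.** Take $\mathcal F_T$ as a decision set, with loss vectors in $B_1$. For $\alpha<2$, the sequential Dudley bound [26] gives minimax regret $O(T^{1/2+\delta})$. Inequality (10) below shows that efficient algorithms have regret at least $T-1$ on the losses $f\mapsto-y_tf(x_t)$. Hence this polytope has no regularizer for which follow-the-regularized-leader is both efficient and near-optimal. The same holds for the symmetric set $\operatorname{conv}(\mathcal F_T\cup-\mathcal F_T)$, which has comparable size and entropy.

## 4 Adaptive learning under norm constraints

Let $\mathcal F$ be an $\ell_p$-class in dimension $m$ whose functions are bounded by $B\ge1$. Put $\Lambda=\log(3mBT)$ and $\phi_t=\phi(x_t)$.

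### 4.1 Algorithm: online feature splitting

The algorithm writes each new feature as a combination of the features seen so far, plus a residual. The possible splittings form the affine space

$$\mathcal C_t=\Big\{(a,r)\in\mathbb R^t\times\mathbb R^m:\ r\in\phi_t-\sum_{u\le t}a_u\phi_u+E^\perp\Big\}.$$

The curvature of the loss pays for the combination, and a linear learner handles the residual. Vectors of $\mathbb R^t$ are padded with zeros to length $T$.

Let $\theta$ be the point of $[1+1/\Lambda,1+\Lambda]$ closest to $p'$. On $\mathbb R^m$, the norms $\|\cdot\|_\theta$ and $\|\cdot\|_{p'}$ agree within a factor $3$.

> **Algorithm 1** (parameter $D\ge1$).
>
> Set $g_0=S_0=0\in\mathbb R^m$, $Z_0=0\in\mathbb R^T$ and $\mathcal E=\{\pm2^l/D:0\le l\le\lceil\log_2m\rceil\}$. In round $t$:
>
> 1. Choose $(a_t,r_t)\in\mathcal C_t$ minimizing
> $$\frac{D^{1-\theta}}{\theta}\sum_{i=1}^m(g_{t-1,i}^2+r_i^2)^{\theta/2}+\|a\|_2^2,$$
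> and set $g_{t,i}=(g_{t-1,i}^2+r_{t,i}^2)^{1/2}$.
> 2. Compute $\pi_t=(W_t(-2)-W_t(2))/4$, where
> $$W_t(e)=\frac1{m|\mathcal E|}\sum_{i=1}^m\sum_{\eta\in\mathcal E}\exp\big(\eta(S_{t-1,i}-e\,r_{t,i})-2\eta^2g_{t,i}^2\big).$$
> 3. Let $\psi_t(v)=(1-a_{t,t})v-\sum_{u<t}a_{t,u}\hat y_u+\langle a_t,Z_{t-1}\rangle-\pi_t$. Predict a zero $\hat y_t$ of $\psi_t$ in $[-1,1]$. If there is none, predict $-\operatorname{sign}\psi_t(0)$.
> 4. Observe $y_t$. Set $e_t=\hat y_t-y_t$, $\ S_t=S_{t-1}-e_tr_t$ and $Z_t=Z_{t-1}+e_ta_t$.

The first step is modeled on greedy online load balancing [3]. The second uses a second-order potential of the kind in [19].

### 4.2 Regret guarantees on every input sequence

Let $V(x_{1:T})$ be the minimax regret when the inputs are announced in advance and only the labels are adversarial. With independent uniform signs $\epsilon_t$, define the offset complexity

$$\mathfrak O(x_{1:T})=\mathbb E\sup_{f\in\mathcal F}\sum_{t=1}^T\big(2\epsilon_tf(x_t)-f(x_t)^2\big)\in[0,T].$$

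On the labels $y_t=\epsilon_t$, every forecaster has expected loss at least $T$. Therefore $V\ge\mathfrak O$.

**Theorem 2 (Fixed-design regret without knowing the design).** *Run Algorithm 1 for each power of two $D\le c_0\Lambda^2T$, and aggregate the copies by exponential weights. For every data sequence,*

$$R_T(\mathcal F)\le c_1\Lambda^3\big(1+\mathfrak O(x_{1:T})\big)\le c_1\Lambda^3\big(1+V(x_{1:T})\big),$$

*where $c_0$ and $c_1$ are absolute constants.*

The proof, in Appendix C, uses no complexity assumption.

**Complexity.** Each round solves $O(\Lambda)$ convex programs in at most $m+T$ variables. The proof uses the minimizers only through the first-order condition (16). An additive error of $1/T$ there is harmless, so approximate solutions suffice.

**The case of Besov balls.**

**Corollary 2.** *Let $\mathcal B$ be the unit ball of $B^s_{pq}([0,1]^d)$, with $1\le p,q\le\infty$ and $s>d/p$. There is a forecaster with running time polynomial in $T$ such that, on every sequence,*

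$$R_T(\mathcal B)=O(\log^5T)\,\big(1+V(x_{1:T})\big),$$

*where $V$ refers to the class $\mathcal B$.*

The proof is in Appendix D. Since $V(x_{1:T})$ never exceeds the worst-case minimax regret, this recovers the square-loss rates of [22] up to logarithms. It also exploits any favorable geometry of the inputs, such as low intrinsic dimension, as well as a forecaster that knew the inputs. Unlike the algorithm of [22], it is given the class.

## Conclusion and perspectives

Convexity, small entropy and an explicit linear program do not together make online regression tractable. An $\ell_p$ description does, and it gives near-optimal regret on every input sequence.

Theorem 1 has three limitations. It is conditional, and the security it requires is stronger than generic subexponential security. Its classes are engineered rather than taken from statistical practice. It makes no claim for $\alpha\le1$. On the algorithmic side, it would be interesting to know whether Theorem 2 extends to Schatten norms.

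# Appendix

## A Proof of Theorem 1

Throughout, $T$ is large in terms of the fixed constants.

**Step 1: Size of the linear program and choice of $(k,n)$.** For each $\rho$, the $\rho$-transcripts are the source-to-sink paths of a layered directed graph with $O(T^3)$ layers. A vertex records:

- the current value of $\tau$;
- the values read so far in the current instruction;
- for each level $j$, a guess of $\tau_{t^{(j)}}$, where $t$ is the current phase.

A guess is made when the program enters a block. It is used to test (5) at each output, and is checked against $\tau$ when the program leaves the block. Each edge that performs a read is labeled by its polynomial. Since $n\ge\max(k,r)$, each layer has $|\mathbb F|^{O(Jn)}$ edges.

A law on paths induces a unit flow, and every unit flow in an acyclic graph arises in this way. The law of each polynomial and of each output is a linear function of the flow. Hence (6) is a system of linear equations on $|\mathbb F|^n$ flows, and (7) is a linear image of the resulting polytope. The inputs output by a transcript have distinct times, so $\mathcal F_T\subset B_\infty\cap TB_1$. Thus $\mathcal F_T$ is a polyhedral class, and

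$$T\le m\le|\mathbb F|^{c_2Jn}=2^{c_2J\kappa/k}\tag{8}$$

for an absolute constant $c_2$.

Let $S\ge m$ be the forecaster size in the statement. We choose $k$ and $n$ so that the program fits in the memory and

$$S\le\Sigma_\kappa^{1/4}.\tag{9}$$

*General case.* Take $k=n=\lceil\log T\rceil^\ell$, with an integer $\ell>2/(3\gamma-2)$. Then $\log|\mathbb F|=\Theta(k\log T)$ and $\kappa=\Theta(k^3\log T)$. The program uses $\operatorname{polylog}T\le2^n$ words. By (8), $\log S=O(k^2\log^2T)=o(\kappa^\gamma)$, which gives (9).

*Strong form.* Take $k=\max(2,\lceil4c_2JC/c\rceil)$, so that (8) gives (9). The generator, the shares and the tags can be computed with $O(\kappa)$ bits of scratch space. So the program uses at most $c_3(kn+J(n+r))$ words, where $c_3$ depends only on $G$. This is at most $2^n$ for a large enough constant $n\ge\max(k,r)$. Then $m=T^{O(1)}$.

**Step 2: Lower-bounding the regret.** Run the program on any key $\omega_{T+1}$. For each $\rho$, let $\tau$ be the fingerprint of the true memory. When address $a$ of a row with content $w$ is read, supply the polynomial

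$$P(\lambda)=\tilde w\big(a+\lambda(\rho-a)\big).$$

This is a $\rho$-transcript, with (5) holding by linearity of the extension. These transcripts satisfy (6). Therefore $\sum_ty_t\mathbf 1_{x_t}\in\mathcal F_T$, and this function fits the sequence (4) exactly.

Now let $\omega_{T+1}$ be uniform, and fix $t$. The data $x_1,y_1,\dots,y_{t-1},x_t$ can be computed from $\omega_t$ alone. Consider the following test on a pair $(\omega_t,y_t)$. It computes these data, runs the forecaster, and accepts with probability $(1+\hat y_ty_t)/2$. On a uniform pair, it accepts with probability $1/2$.

We apply the usual hybrid argument. Start the chain from a uniform $\omega_u$, successively for $u=T+1,\dots,t+1$, and finally take $(\omega_t,y_t)$ itself uniform. Consecutive experiments differ by replacing one output of $G$ with a uniform pair. The rest of the experiment is a circuit of size $O(S)+T^2\operatorname{polylog}T\le\Sigma_\kappa$, whose random bits can be fixed. So each replacement changes the acceptance probability by at most $1/\Sigma_\kappa$. Using $T\le S$ and (9),

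$$\sum_{t=1}^T\mathbb E[\hat y_ty_t]\le\frac{2T^2}{\Sigma_\kappa}\le\frac12.\tag{10}$$

Since $(\hat y_t-y_t)^2\ge1-2\hat y_ty_t$, the expected loss is at least $T-1$. By averaging, this holds for some fixed $\omega_{T+1}$. This proves the second property.

The remaining steps prove the first property, and do not use the security of $G$.

**Step 3: Feasible points are close to mixtures of true prefixes.** A *state* is a pair $v=(u,\omega)$, where $1\le u\le T+1$ and $\omega$ is a key. Setting $\omega_u=\omega$ in (4) determines $(x_t,y_t)$ for all $t<u$. Put

$$h_v=\sum_{t<u}y_t\mathbf 1_{x_t},\qquad\mathcal H=\{h_v:\ v\text{ is a state}\}.$$

Note that $0\in\mathcal H$ and $|\mathcal H|\le(T+1)2^\kappa$. We claim that

$$\mathcal F_T\subset\operatorname{conv}\mathcal H+(2bJk+1)B_1+\varepsilon_0B_\infty.\tag{11}$$

Fix $f\in\mathcal F_T$ and a consistent family that defines it. Let $\mu(x)$ be the probability that the transcript outputs $x$, and let $Q=\{x:\mu(x)>\varepsilon_0\}$. Since $\sum_x\mu(x)=T$, we have $|Q|\le M$.

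*Candidates.* Take $k$ points of $Q$ with distinct times in a common block $I$ of level $j$. Their level-$j$ shares determine a key $\omega$. Call the state $(\min I,\omega)$ a *candidate*. There are at most $JM^k$ candidates, and they depend neither on $\rho$ nor on the transcript.

*Wrong reads are rare.* Fix a candidate $(u,\omega)$ and a read in some phase $t<u$, at address $a$. Let $w$ be the content of the row being read, at that moment, in the true run from $(u,\omega)$. Let $P$ be the polynomial supplied by the transcript, and consider the event

$$\mathcal A=\{P(1)=\tilde w(\rho),\ P(0)\ne w(a)\}.$$

For each $\zeta\ne0$, the map $\rho\mapsto a+\zeta(\rho-a)$ permutes $\mathbb F^n$. By this change of variables and (6),

$$\Pr(\mathcal A)=\Pr\big[P(\zeta)=\tilde w(a+\zeta(\rho-a)),\ P(0)\ne w(a)\big].$$

If $P(0)\ne w(a)$, the two sides of the first equation are distinct polynomials in $\zeta$ of degree at most $n$. Averaging over $\zeta$ gives $\Pr(\mathcal A)\le n/(|\mathbb F|-1)$.

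Call the outcome *bad* if such an event occurs for some candidate and some read. Then

$$\Pr(\text{bad})\le\frac{JM^k\,T^3\,n}{|\mathbb F|-1}\le\frac1T.$$

Suppose that the outcome is not bad, and that $\tau_u$ is the fingerprint of $\omega$ for a candidate $(u,\omega)$. Then the transcript follows the true run from $(u,\omega)$. Indeed, by induction on the instructions, a correct fingerprint forces correct reads, and correct reads produce a correct update of the fingerprint.

*Decomposing a transcript.* Call a block *rich* if $x_t\in Q$ for at least $k$ of its times $t$. Suppose that $I$ is rich, and let $(\min I,\omega)$ be the candidate given by $k$ such points. By (5), the vector $\tau_{\min I}$ and the fingerprint of $\omega$ solve the same invertible Vandermonde system. So they are equal.

If the outcome is not bad and some block is rich, let $u$ be the largest first element of a rich block. Otherwise let $u=1$. In every case,

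$$h:=\sum_{t<u}y_t\mathbf 1_{x_t}\in\mathcal H.$$

If the outcome is not bad, the interval $(u,T]$ is a union of at most $2bJ$ blocks, none of them rich. Hence at most $1+2bJ(k-1)\le2bJk$ times $t\ge u$ have $x_t\in Q$.

Write $f=\mathbb Eh+f'$, where $f'=\mathbb E\sum_{t\ge u}y_t\mathbf 1_{x_t}$. Then

$$\sum_{x\in Q}|f'(x)|\le2bJk+T\Pr(\text{bad})\le2bJk+1.$$

Outside $Q$, we have $|f'|\le\mu\le\varepsilon_0$. This proves (11).

**Step 4: Mixtures are close to short sums.** We first deduce from (3) that every set $Y$ of at most $M$ pairs (time, tag) satisfies

$$\sum_\omega\big(|\Gamma(\omega)\cap Y|-L\big)_+\le|Y|.\tag{12}$$

For a set $\Omega$ of at most $M+1\le b^r$ keys,

$$\sum_{\omega\in\Omega}|\Gamma(\omega)\cap Y|\le|Y|+|\Omega|\,T-\Big|\bigcup_{\omega\in\Omega}\Gamma(\omega)\Big|\le|Y|+|\Omega|L.$$

So at most $M$ keys contribute a positive term to (12). Taking $\Omega$ to be the set of these keys proves (12).

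Now fix $\varepsilon\in[\varepsilon_0,1]$ and put $\eta=\varepsilon/(2J)$. Let $\mathcal H_\eta$ be the set of functions $\eta(h_1+\dots+h_l)$ with $l\le1/\eta$ and $h_i\in\mathcal H$. We claim that

$$\operatorname{conv}\mathcal H\subset\mathcal H_\eta+(8bJL+4)B_1+\varepsilon B_\infty.\tag{13}$$

*Rounding.* The states form a forest, in which the parent of $v=(t+1,\omega_{t+1})$ is $(t,\omega_t)$. Attach to this state the function $\Delta_v=y_t\mathbf 1_{x_t}$, and attach zero to the roots. Then $h_v$ is the sum of these functions along the path from $v$ to its root.

Let $g=\sum_v\lambda_vh_v$ be a convex combination. Let $w(v)$ be the total weight $\lambda$ of $v$ and its descendants, so that $g=\sum_vw(v)\Delta_v$. Define

$$g_0=\sum_v\eta\lfloor w(v)/\eta\rfloor\Delta_v.$$

The integers $\lfloor w(v)/\eta\rfloor-\sum_{v'\text{ child of }v}\lfloor w(v')/\eta\rfloor$ are nonnegative and sum to at most $1/\eta$. Using them as multiplicities of the $h_v$ shows that $g_0\in\mathcal H_\eta$. Moreover, pointwise,

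$$|g-g_0|\le\mu':=\sum_v\min(w(v),\eta)\,|\Delta_v|.$$

*Decomposition into paths.* The function $\min(w,\eta)$ is a nonnegative combination, of total weight at most $2$, of indicators of paths directed toward the roots. To see this, call $v$ *heavy* if $w(v)\ge\eta$, and *light* otherwise.

- For each light $v$, take the path formed by $v$ and its light ancestors, with weight $\lambda_v$. These weights sum to at most $1$.
- The heavy states form a forest with at most $1/\eta$ leaves. Partition it into at most $1/\eta$ paths, each with weight $\eta$.

*Bounding the large values of $\mu'$.* Let $Q'=\{x:\mu'(x)>\varepsilon\}$. Since $\sum_x\mu'(x)\le T$, we have $|Q'|\le M$. For a block $I$ of level $j$, let $Y_I$ be the set of pairs (time, level-$j$ tag) of the points of $Q'$ whose time lies in $I$. Then $\sum_I|Y_I|\le J|Q'|$.

A path consists of states $(u,\omega_u)$ with $u_0\le u\le u_1$. It contributes the inputs $x_t$ with $\max(1,u_0-1)\le t<u_1$. Set aside the time $u_0-1$, and cut $[u_0,u_1)$ into at most $2bJ$ blocks. For each such block $I$, the state $(\min I,\omega_{\min I})$ lies on the path. By (4), at most $|\Gamma(\omega_{\min I})\cap Y_I|$ times $t\in I$ have $x_t\in Q'$.

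Let $\nu(I,\omega)$ be the total weight of the paths that use the block $I$ with $\omega_{\min I}=\omega$. All these paths pass through one state, so $\nu(I,\omega)\le\eta$. Also $\sum_{I,\omega}\nu(I,\omega)\le4bJ$. By (12),

$$\mu'(Q')\le2+\sum_{I,\omega}\nu(I,\omega)\,|\Gamma(\omega)\cap Y_I|\le2+4bJL+\eta J|Q'|.$$

The last term equals $\varepsilon|Q'|/2$, which is at most $\mu'(Q')/2$. Hence $\mu'(Q')\le8bJL+4$. Since $\mu'\le\varepsilon$ outside $Q'$, this proves (13).

**Step 5: Conclusion.** Rounding coordinates toward zero to multiples of $\varepsilon$ gives, for every $A>0$,

$$\log\mathcal N(AB_1,\varepsilon)\le(A/\varepsilon)\log(2|\mathcal X|+1).$$

Also $\log|\mathcal H_\eta|\le\eta^{-1}\log|\mathcal H|$. The quantities $k$, $\kappa$, $L/b$ and $\log|\mathcal X|$ are all at most polylogarithmic in $T$. So (11) and (13) give, for $\varepsilon_0\le\varepsilon\le1$,

$$\log\mathcal N(\mathcal F_T,3\varepsilon)\le\frac{b^2\operatorname{polylog}T}{\varepsilon}.$$

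For $\varepsilon<3\varepsilon_0$, use $\mathcal F_T\subset TB_1$ and $T\varepsilon^{\alpha-1}\le3^{\alpha-1}$ to get

$$\log\mathcal N(\mathcal F_T,\varepsilon)\le3^{\alpha-1}\varepsilon^{-\alpha}\log(2|\mathcal X|+1).$$

For $\varepsilon\ge1$, the entropy is zero. Since $b^3\le T^\delta$, the first property follows for large $T$. ∎

## B Proof of Corollary 1

Apply Theorem 1 with $\delta/2$ in place of $\delta$. Let $\lambda$ be a power of two in $[\tfrac12T^{-\delta/2},T^{-\delta/2}]$, and consider $\lambda\mathcal F_T$, which still obeys the size bound (8). Its entropy is at most $T^{\delta/2}\lambda^\alpha\varepsilon^{-\alpha}\le\varepsilon^{-\alpha}$, so (2) bounds its minimax regret.

On the sequence given by Theorem 1, the forecaster has expected loss at least $T-1$. The rescaled fitting function has loss $T(1-\lambda)^2\le T-\lambda T$. So the expected regret is at least $\lambda T-1\ge T^{1-\delta}$.

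Under the strong form of the assumption, $|\mathcal X|=T^{O(1)}$. For some constant $d$, we can therefore place the points of $\mathcal X$ at the centers of cubes of side $2\lambda$ in $[0,1]^d$ with disjoint interiors. Extend each $f\in\lambda\mathcal F_T$ by

$$u\mapsto\sum_{x\in\mathcal X}f(x)\big(1-\|u-x\|_\infty/\lambda\big)_+.$$

This extension is linear, preserves the sup norm, and produces $1$-Lipschitz functions. ∎

## C Proof of Theorem 2

Fix the data, write $\mathfrak O=\mathfrak O(x_{1:T})$, and let $\Phi$ be the matrix with columns $\phi_t$. For a matrix $N$ with rows $N_1,\dots,N_m$, put

$$\|N\|_{q,2}=\big\|(\|N_i\|_2)_{i\le m}\big\|_q.$$

We write $N\equiv N'$ when the columns of $N-N'$ lie in $E^\perp$.

**Step 1: Good splittings exist in hindsight.** We construct pairs $(a_t^*,r_t^*)\in\mathcal C_t$ such that the matrix $N^*$ with columns $r_t^*$ satisfies

$$\sum_t\|a_t^*\|_2^2\le9\Lambda\,\mathfrak O,\qquad\|N^*\|_{p',2}\le2\sqrt\Lambda\,\mathfrak O+2.\tag{14}$$

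For $\epsilon\in\{\pm1\}^T$, the identity $-v^2=\min_u(u^2-2uv)$ and the minimax theorem give

$$\sup_{f\in\mathcal F}\sum_t\big(2\epsilon_tf(x_t)-f(x_t)^2\big)=\min\big\{\|u\|_2^2+2\|v\|_{p'}:\ v\in\Phi(\epsilon-u)+E^\perp\big\}.$$

Let $(u(\epsilon),v(\epsilon))$ be a minimizer. The value is at most $T$, so $|v_i|\le T$ for all $i$. Take the linear parts $U=\mathbb E[u\epsilon^\top]$ and $N=\mathbb E[v\epsilon^\top]$. Then $N\equiv\Phi(I-U)$, and Bessel's inequality gives $\|U\|_F^2\le\mathfrak O$.

We bound $N$ by the argument behind the level-one inequality [23]. For each $i$, we have $\|N_i\|_2=\mathbb E[v_iX]$ for some Rademacher sum $X$ of variance $1$. The subgaussian tail of such sums [20] and the Cauchy–Schwarz inequality give

$$\|N_i\|_2\le2\sqrt\Lambda\,\mathbb E|v_i|+T\sqrt{\Pr(|X|>2\sqrt\Lambda)}\le2\sqrt\Lambda\,\mathbb E|v_i|+\frac1m.$$

By Jensen's inequality, $\|N\|_{p',2}\le2\sqrt\Lambda\,\mathfrak O+1$.

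The matrix $I-U$ may use future features, so we replace it with a triangular matrix. The computation is the Gaussian case of Talagrand's transportation inequality [29].

Let $\sigma_t$ be the singular values of $I-U$, and let $\bar\sigma_t$ be their projections onto $[\tau,1]$, where $\tau=1/(3BT)$. Let $H$ have the eigenvectors of $(I-U)(I-U)^\top$, with eigenvalues $\bar\sigma_t^2$. Write $H=KK^\top$, with $K$ upper triangular and positive on the diagonal. Since $K_{tt}\ge1+\log K_{tt}$ and $\prod_tK_{tt}=\prod_t\bar\sigma_t$,

$$\|I-K\|_F^2=T-2\operatorname{tr}K+\operatorname{tr}H\le\sum_t(\bar\sigma_t^2-1-2\log\bar\sigma_t)\le9\Lambda\sum_t(1-\bar\sigma_t)^2.$$

The last inequality uses $x-1-\log x\le4\Lambda(1-x)^2$ on $[\tau,1]$, which one checks separately for $x\ge1/2$ and $x<1/2$. Moreover, since $\operatorname{tr}(I-U)\le\sum_t\sigma_t$,

$$\sum_t(1-\bar\sigma_t)^2\le\sum_t(1-\sigma_t)^2\le\|U\|_F^2.$$

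Let $a_t^*$ be the $t$-th column of $I-K$. It is supported on $\{1,\dots,t\}$, and the first bound in (14) follows.

Finally, $KK^\top\preceq(I-U)(I-U)^\top+\tau^2I$. By Douglas's lemma [10], $K=(I-U)C_1+\tau C_2$ for some contractions $C_1$ and $C_2$. Since $\mathcal F$ is bounded by $B$, duality gives a matrix $\Phi'\equiv\Phi$ whose columns have $p'$-norm at most $B$. Set

$$N^*=NC_1+\tau\Phi'C_2\equiv\Phi K.$$

Then $(a_t^*,r_t^*)\in\mathcal C_t$. Multiplying on the right by a contraction does not increase row norms, so $\|N^*\|_{p',2}\le\|N\|_{p',2}+\tau BT$. This proves (14).

**Step 2: The greedy splittings are almost as good.** Put $A^*=\sum_t\|a_t^*\|_2^2$ and

$$D^*=\theta\big(\sqrt{\theta'}\,\|N^*\|_{\theta,2}+A^*\big).$$

Since $\theta,\theta'\le1+\Lambda$, the bounds (14) give $D^*=O(\Lambda^2(1+\mathfrak O))$. We claim that, whenever $D\ge D^*$,

$$\|g_T\|_\theta\le D\qquad\text{and}\qquad\sum_t\|a_t\|_2^2\le D.\tag{15}$$

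The first-order condition for $(a_t,r_t)$, tested against $(a_t^*,r_t^*)$, reads

$$D^{1-\theta}\sum_ig_{t,i}^{\theta-2}r_{t,i}(r_{t,i}-r^*_{t,i})+2\langle a_t,a_t-a_t^*\rangle\le0,\tag{16}$$

where terms with $g_{t,i}=0$ are omitted. Since $r_{t,i}^2=g_{t,i}^2-g_{t-1,i}^2$, we have

$$\sum_tg_{t,i}^{\theta-2}r_{t,i}^2\ge\frac{g_{T,i}^\theta}{\theta},\qquad\sum_tg_{t,i}^{2\theta-4}r_{t,i}^2\le\theta'g_{T,i}^{2\theta-2}.$$

The first inequality follows from $g_{t,i}^\theta-g_{t-1,i}^\theta\le\theta g_{t,i}^{\theta-2}r_{t,i}^2$. The second follows from monotonicity if $\theta\ge2$, and from comparison with an integral if $\theta<2$.

By the Cauchy–Schwarz inequality in $t$ and Hölder's inequality in $i$,

$$\sum_{t,i}g_{t,i}^{\theta-2}r_{t,i}r^*_{t,i}\le\sqrt{\theta'}\,\|g_T\|_\theta^{\theta-1}\|N^*\|_{\theta,2}.$$

Sum (16) over $t$, and use $2\langle a,a-a^*\rangle\ge\|a\|_2^2-\|a^*\|_2^2$. With $X=\|g_T\|_\theta/D$, this gives

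$$\frac D\theta X^\theta+\sum_t\|a_t\|_2^2\le\sqrt{\theta'}\,\|N^*\|_{\theta,2}X^{\theta-1}+A^*\le\frac D\theta\max(1,X^{\theta-1}).$$

Hence $X\le1$, and (15) follows.

**Step 3: Reduction to linear losses.** Fix $f\in\mathcal F$ with parameter $z$, and put $\Delta_t=\hat y_t-f(x_t)$. The regret against $f$ equals $2\sum_te_t\Delta_t-\|\Delta\|_2^2$. By the definition of $\mathcal C_t$,

$$\Delta_t=\hat y_t-\langle a_t,\hat y\rangle-\langle z,r_t\rangle+\langle a_t,\Delta\rangle.$$

So the regret against $f$ is

$$2\sum_te_t\big(\hat y_t-\langle a_t,\hat y\rangle\big)+2\langle z,S_T\rangle+2\langle Z_T,\Delta\rangle-\|\Delta\|_2^2.$$

The last two terms sum to at most

$$\|Z_T\|_2^2=\sum_t\big(2e_t\langle a_t,Z_{t-1}\rangle+e_t^2\|a_t\|_2^2\big).$$

The prediction rule ensures that $e_t\psi_t(\hat y_t)\le0$ for every label in $[-1,1]$. Since $|e_t|\le2$, we obtain

$$R_T(\mathcal F)\le2\sum_te_t\pi_t+2\|S_T\|_{p'}+4\sum_t\|a_t\|_2^2.\tag{17}$$

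**Step 4: Bounding the linear regret.** Put $w_0=1$ and $w_t=W_t(e_t)$. By convexity of $W_t$ on $[-2,2]$ and the inequality $\cosh x\le e^{x^2/2}$,

$$w_t\le\tfrac12\big(W_t(2)+W_t(-2)\big)-e_t\pi_t\le w_{t-1}-e_t\pi_t.$$

Thus $\sum_te_t\pi_t\le1-w_T$.

Assume that $D\ge D^*$, so that $g_{T,i}\le D$ for all $i$. For each $i$, there is $\eta\in\mathcal E$ with $\eta S_{T,i}\ge0$ and

$$g_{T,i}\le1/|\eta|\le\max(2g_{T,i},D/m).$$

Keeping only the corresponding term of $w_T$ gives

$$|S_{T,i}|\le\max(2g_{T,i},D/m)\,\big(2+\log_+(m|\mathcal E|w_T)\big).$$

By (15), the comparison of norms, and $\log x\le x$,

$$\|S_T\|_{p'}\le9D\big(2+\log_+(m|\mathcal E|w_T)\big)\le9D\big(2+\log(9Dm|\mathcal E|)\big)+w_T.$$

The terms in $w_T$ cancel in (17). For $D^*\le D\le c_0\Lambda^2T$, we conclude that $R_T(\mathcal F)=O(D\Lambda)$.

**Step 5: Aggregation and conclusion.** Since $\mathfrak O\le T$, for large enough $c_0$ the grid contains a value $D$ with $D^*\le D\le2\max(1,D^*)$. The corresponding copy has regret $O(\Lambda^3(1+\mathfrak O))$. The square loss is $\frac18$-exp-concave on $[-1,1]$. So exponential weights over the $O(\Lambda)$ copies add only $O(1+\log\Lambda)$ to the regret [8, Proposition 3.1]. ∎

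## D Proof of Corollary 2

We use the wavelet form of the Besov norm, with a compactly supported basis of sufficient regularity, as in [22]. Truncating $f\in\mathcal B$ at level $J$ changes it by $O(2^{-J(s-d/p)})$ in sup norm. Choose $J=O(\log T)$ so that this error is at most $1/T$. The cumulative loss then changes by $O(1)$.

Let $z$ list the scaling coefficients and the normalized detail coefficients $2^{j(s+d/2-d/p)}\beta_{j,k}$ for $j\le J$. This vector has $m=T^{O(1)}$ entries, arranged in $K=J+2$ groups. Both $\|z\|_p$ and the Besov norm of the truncated function lie between the maximum and the sum of the $p$-norms of the groups.

Hence the $\ell_p$-class $\mathcal G$ defined by $\|z\|_p\le K$ contains all truncations of functions in $\mathcal B$, and $\mathcal G\subset K^2\mathcal B$. In particular, $\mathcal G$ is bounded by $O(K^2)$, so $\Lambda=O(\log T)$.

For $\lambda\ge1$, we have $2\epsilon\lambda v-\lambda^2v^2\le\lambda(2\epsilon v-v^2)$. So the offset complexity of $\mathcal G$ is at most $K^2$ times that of $\mathcal B$. Applying Theorem 2 to $\mathcal G$ gives

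$$R_T(\mathcal B)=O(K^2\Lambda^3)\,\big(1+V(x_{1:T})\big)=O(\log^5T)\,\big(1+V(x_{1:T})\big).\qquad∎$$
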